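\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}_\theta}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Gaussian upper bounds and local limit theorems for ergodic conductances under sharp moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the continuous time simple random walk with speed measure $\theta$ among stationary ergodic conductances $\pi$ on $\Z^d$, where $\theta\in L^p$, $1/\pi\in L^q$ and $p,q\geq 1$. Apart from the boundary case, we determine the exponents which guarantee a quenched two-point Gaussian upper bound for the heat kernel. First moments are enough when $d\leq 3$, and for the variable speed walk they are enough if and only if $d\leq 6$. If the conductances are also integrable, the same condition gives a local limit theorem. Both results come from the case $r=2$ of sharp estimates in $L^r(\theta)$.
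\end{abstract}

\section{Introduction}

Let $d\geq 2$. Give each nearest neighbour edge of $\Z^d$ a conductance $\pi_{xy}=\pi_{yx}\in(0,\infty)$ and each vertex a weight $\theta_x\in(0,\infty)$, and put
\[
\pi_x:=\sum_{y\sim x}\pi_{xy},\qquad \rho_x:=\sum_{y\sim x}\pi_{xy}^{-1}.
\]
Let $(X_t)_{t\geq 0}$ be the minimal Markov chain generated by
\[
(\cL f)(x):=\frac{1}{\theta_x}\sum_{y\sim x}\pi_{xy}(f(y)-f(x)).
\]
Taking $\theta_x=\pi_x$ gives the constant speed random walk (CSRW), and taking $\theta_x=1$ gives the variable speed random walk (VSRW). The heat kernel is $p_t(x,y):=\mathbb{P}^x(X_t=y)/\theta_y$. We write $\|\cdot\|_r$ for the norm of $L^r(\theta)$, so that $\|p_t(x,\cdot)\|_2^2=p_{2t}(x,x)$.

A metric $d_\theta$ is \emph{adapted} if $\sum_{y\sim x}\pi_{xy}d_\theta^2(x,y)\leq\theta_x$ for every $x$, and neighbours are at distance at most $1$. The graph metric is adapted to the CSRW. Building on work of Grigor'yan \cite{Gr} for manifolds, Folz \cite{Fo} showed that on-diagonal bounds at two vertices imply a Gaussian bound between them, provided that $\inf\theta>0$. Chen \cite{Ch} removed this proviso. We need the following special case.

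\medskip
\noindent{\bf Theorem A.} \cite{Fo,Ch} {\it Let $d_\theta$ be adapted. Suppose that $p_t(x_i,x_i)\leq K_it^{-d/2}$ for all $t>0$ and $i\in\{1,2\}$, where $K_i\geq 1\vee\theta_{x_i}^{-1}$. Then, with $C_1,C_2>0$ depending only on $d$, for $t\geq 1\vee d_\theta(x_1,x_2)$,}
\[
p_t(x_1,x_2)\leq C_1(K_1K_2)^{1/2}t^{-d/2}\exp\left(-C_2\frac{d_\theta^2(x_1,x_2)}{t}\right).
\]

The main motivation for this theorem comes from random environments. There it leaves one question: when does the on-diagonal bound hold at a given vertex?

From now on, $(\pi,\theta)$ is random, and its law $\mathbf{P}$ is stationary and ergodic under the translations of $\Z^d$. A \emph{stationary field} $(W_x)$ is obtained by evaluating a fixed measurable function on the environment seen from $x$. We always assume that
\begin{equation}\label{mom}
\theta_0\in L^p(\mathbf{P}),\qquad \rho_0\in L^q(\mathbf{P}),\qquad p,q\in[1,\infty].
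\end{equation}

Some condition on small conductances is needed. Berger, Biskup, Hoffman and Kozma \cite{BBHK} found bounded i.i.d.\ conductances in $d\geq5$ for which the return probability is not $O(t^{-d/2})$; see also \cite{Bo}. For the CSRW in ergodic environments, Andres, Deuschel and Slowik \cite{ADS1,ADS2} proved a local limit theorem and Gaussian upper bounds when
\begin{equation}\label{old}
\frac1p+\frac1q<\frac2d.
\end{equation}
Other speed measures are treated in \cite{ADS3,AT}. Mourrat and Otto \cite{MO} obtained on-diagonal bounds from anchored Nash inequalities. Andres, Chen, Slowik and Yin \cite{ACSY} have recently extended their method to general $\theta$ in $d\geq3$, assuming \eqref{old} and $\pi_0\in L^p$. For the VSRW, Bella and Sch\"affner \cite{BS} proved an on-diagonal bound and a local limit theorem when $q>d/2$ and $\pi_0\in L^a$ with $1/a+1/q<2/(d-1)$.

All of these ergodic results require $q>d/2$. Condition \eqref{old} is essentially optimal for a local limit theorem which is uniform in the endpoint \cite{ADS1}. We will see that it is far from necessary for estimates at given vertices.

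\medskip
\noindent{\bf Definition:} An exponent $r\in[1,\infty)$ is \emph{admissible} if either $(d-2)r<d$, or
\begin{equation}\label{adm}
\big((d-2)r-d\big)\left(\frac1p+\frac1q-\frac2d\right)<2\left(1-\frac1p\right).
\end{equation}
In particular, $r=2$ is admissible exactly when
\begin{equation}\label{two}
d\leq 3\qquad\text{or}\qquad \frac{d-2}{p}+\frac{d-4}{q}<\frac{4(d-2)}{d}.
\end{equation}

Our first result places no condition on large conductances beyond \eqref{mom}.

\begin{thm}\label{UB}
If $r$ is admissible, then almost surely
\begin{equation}\label{ub}
\sup_{t\geq1}\;t^{\frac d2(1-\frac1r)}\|p_t(0,\cdot)\|_r<\infty.
\end{equation}
If \eqref{old} holds and $\theta$ is bounded below by a positive constant, then \eqref{ub} also holds for $r=\infty$.
\end{thm}

Taking $r=2$, and using Theorem A and the bound $p_t(x,x)\leq\theta_x^{-1}$, we obtain the following.

\begin{cor}\label{GUB}
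Suppose that \eqref{two} holds. There is a finite stationary field $(K_x)$ such that almost surely, for every adapted metric, all $x,y\in\Z^d$ and all $t\geq1\vee d_\theta(x,y)$,
\[
p_t(x,y)\leq K_xK_y\,t^{-d/2}\exp\left(-C_2\frac{d_\theta^2(x,y)}{t}\right).
\]
\end{cor}

When $\E\pi_0<\infty$, we can identify the limit. Put $\bar\theta:=\E\theta_0$, and define the symmetric matrix $\Sigma$ by
\[
\xi\cdot\Sigma\xi:=\bar\theta^{-1}\inf_\varphi\E\sum_{y\sim0}\pi_{0y}(\xi\cdot y+\varphi_y-\varphi_0)^2,
\]
where $\varphi$ ranges over bounded stationary fields. Since $\xi_i=\E[\xi_i+\varphi_{e_i}-\varphi_0]$ and $\E\rho_0<\infty$, the Cauchy--Schwarz inequality shows that $\Sigma$ is positive definite. Define $k_t$ by requiring $\bar\theta k_t$ to be the centred Gaussian density on $\R^d$ with covariance $t\Sigma$.

\begin{thm}\label{LLT}
Suppose that $\E\pi_0<\infty$. If $r$ is admissible, then almost surely
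\begin{equation}\label{llt}
\lim_{t\to\infty}t^{\frac d2(1-\frac1r)}\|p_t(0,\cdot)-k_t\|_r=0.
\end{equation}
If \eqref{two} holds, then for each $\varepsilon>0$ there is a finite stationary field $(N_x)$ such that almost surely, for all $x,y\in\Z^d$ and $t\geq N_x\vee N_y$,
\begin{equation}\label{pointwise}
|p_t(x,y)-k_t(y-x)|\leq\varepsilon t^{-d/2}.
\end{equation}
In particular, $t^{d/2}p_t(x,y)\to k_1(0)$ for all $x$ and $y$.
\end{thm}

The threshold in \eqref{adm} is sharp for both theorems.

\begin{thm}\label{sharp}
Let $p,q\in[1,\infty]$ and $r<\infty$. Suppose that $(d-2)r>d$ and that the strict reverse of \eqref{adm} holds. Then there are stationary ergodic conductances with $\pi_0\in L^p$ and $\rho_0\in L^q$ for which \eqref{ub} almost surely fails for the CSRW. If $p=\infty$, it also fails for the VSRW.
\end{thm}

\noindent{\bf Remarks:}

\medskip
{\bf 1.} For the VSRW we have $p=\infty$. The single assumption $\E\rho_0<\infty$ therefore implies the Gaussian upper bound if and only if $d\leq6$. For $d\geq7$, the critical exponent is
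\[
q=\frac{d(d-4)}{4(d-2)},
\]
which is less than half of $d/2$. For the CSRW, first moments of $\pi_0$ and $\rho_0$ suffice when $d\leq3$, and do not suffice when $d\geq5$. In $d=4$, any $p>1$ and $q=1$ will do.

\medskip
{\bf 2.} Under first moments alone, \eqref{llt} holds in every dimension for all $r$ with $(d-2)r<d$. The case $r=1$ is a local limit theorem in total variation. At the other extreme, letting $r\to\infty$ in \eqref{adm} recovers the threshold \eqref{old} for $d\geq3$.

\medskip
{\bf 3.} The dependence on both endpoints in Corollary \ref{GUB} and in \eqref{pointwise} is unavoidable. If $d\geq3$ and $1/p+1/q>2/d$, Theorem \ref{sharp} applies for large $r$, so $\sup_yt^{d/2}p_t(0,y)$ can be unbounded.

\medskip
{\bf 4.} We do not decide the case of equality in \eqref{adm}, which includes the CSRW with $d=4$, $p=1$, $r=2$. Nor do we treat exponents $p,q<1$, for which even the quenched invariance principle can fail \cite{BBT}.

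\medskip
The proofs use the level sets of the resolvent kernel in place of balls. Section 2 shows that the parts of these sets in which the walk spends little time can be discarded when estimating the heat kernel. Section 3 proves a Sobolev inequality on a set of vertices of positive density. In Section 4, a mass transport argument extends the resulting volume bound for the level sets to \emph{every} integrable stationary weight. We therefore never need to know the shape of these sets. Theorems \ref{UB}, \ref{LLT} and \ref{sharp} are proved in Sections 5, 6 and 7 respectively.

Throughout, $C$ and $c$ are positive non-random constants, and $K$ is an almost surely finite random constant. They may change from line to line, but never depend on times, resolvent parameters or levels. For a weight $W$, we write $W(A):=\sum_{x\in A}W_x$.

\section{From the resolvent to the heat kernel}

The results of this section are deterministic, and hold on any connected, locally finite weighted graph. Put $\Delta:=\theta\cL$, let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\theta)$, and set
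\[
\cE(f_1,f_2):=\frac12\sum_{x}\sum_{y\sim x}\pi_{xy}(f_1(y)-f_1(x))(f_2(y)-f_2(x)),\qquad\cE(f):=\cE(f,f).
\]
Let $\cF$ be the closure of the finitely supported functions with respect to $\cE(f)+\|f\|_2^2$. We write $P_t$ and $R_\lambda$ for the semigroup and resolvent of $X$.

Fix a vertex $x_0$ and $\lambda>0$, and put
\[
g(x):=g_\lambda(x_0,x):=\int_0^\infty e^{-\lambda t}p_t(x_0,x)\,dt.
\]
We use the following standard facts. The function $g$ is $\lambda$-excessive and belongs to $\cF$, and
\begin{gather}
0<g\leq g(x_0),\qquad\lambda\|g\|_1\leq1,\qquad(\lambda\theta-\Delta)g=\one_{\{x_0\}},\label{g1}\\
\cE(g,f)+\lambda\langle g,f\rangle=f(x_0)\qquad\text{for }f\in\cF.\label{g2}
\end{gather}
If $f$ is a nondecreasing $1$-Lipschitz function of $g$, then $\cE(f)\leq\cE(g,f)$. Hence
\begin{equation}\label{trunc}
\cE\big((g-s)_+\wedge a\big)\leq a\qquad\text{for }s\geq0,\ a>0.
\end{equation}
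Let $g^{(n)}$ be the resolvent kernels of the walk killed outside an increasing sequence of finite sets which contain $x_0$ and exhaust the graph. These functions are finitely supported and increase to $g$. They satisfy \eqref{trunc}, and $\Delta g^{(n)}\geq-\one_{\{x_0\}}$ everywhere.

By Stein's theorem, a symmetric sub-Markovian semigroup is analytic on $L^r$ for $1<r<\infty$, with constants depending only on $r$; see \cite[Theorem 1.4.2]{Da}. Thus there is a constant $c_r$ such that
\begin{equation}\label{stein}
\|(\lambda-\cL)P_{u/2}f\|_r\leq\frac{c_r}{u}\|f\|_r\qquad\text{for }u>0,\ 0\leq\lambda\leq 1/u.
\end{equation}
The heat kernel is recovered from $g$ through
\begin{equation}\label{recover}
p_t(x_0,\cdot)=(\lambda-\cL)P_tg.
\end{equation}

For $j\in\Z$ and a set of vertices $U$, define
\[
A_j:=\{2^j<g\leq2^{j+1}\},\qquad\tau(U):=\sum_{j\in\Z}\sup_x\,(R_\lambda\one_{U\cap A_j})(x).
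\]
The idea of summing occupation times over dyadic levels goes back to Cranston and McConnell \cite{CM}.

\begin{lem}\label{dom}
For every $U$, we have $R_\lambda(\one_Ug)\leq2\tau(U)g$.
\end{lem}

\begin{proof}
Fix $j$. Let $A:=U\cap A_j$, let $T$ be the hitting time of $A$, and put $a:=\sup R_\lambda\one_A$. The function $v:=R_\lambda(\one_Ag)$ is at most $2^{j+1}a$, so $v\leq2ag$ on $A$. By the strong Markov property and the fact that $g$ is $\lambda$-excessive,
\[
v(x)=\mathbb{E}^x[e^{-\lambda T}v(X_T);T<\infty]\leq2a\,\mathbb{E}^x[e^{-\lambda T}g(X_T);T<\infty]\leq2ag(x).
\]
Now sum over $j$.
\end{proof}

\begin{lem}\label{crit}
Let $1<r<\infty$, $\gamma>0$, $t>0$ and $\lambda=1/t$, and put $\eta:=2^{-2-\gamma}/c_r$. Suppose that for each $u\in(0,t]$ there is a set $U$ with
\[
\tau(U)\leq\eta u,\qquad\|g\one_{U^c}\|_r\leq Bu^{-\gamma}.
\]
Then $\|p_t(x_0,\cdot)\|_r\leq2^{1+\gamma}c_rBt^{-1-\gamma}$.
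\end{lem}

\begin{proof}
Set $S(u):=\sup\{\|P_uf\|_r:0\leq f\leq g\}$. For $0\leq f\leq g$, and $U$ as in the hypothesis,
\[
P_uf=P_u(\one_{U^c}f)+(\lambda-\cL)P_{u/2}\,P_{u/2}R_\lambda(\one_Uf).
\]
Lemma \ref{dom} gives $0\leq R_\lambda(\one_Uf)\leq2\eta ug$. By \eqref{stein},
\[
S(u)\leq Bu^{-\gamma}+2c_r\eta\,S(u/2).
\]
The number $S^*:=\sup_{0<u\leq t}u^\gamma S(u)$ is at most $t^\gamma\|g\|_r$, which is finite by \eqref{g1}. It satisfies $S^*\leq B+S^*/2$, so $S^*\leq2B$. Finally, \eqref{recover} and \eqref{stein} give $\|p_t(x_0,\cdot)\|_r\leq c_rt^{-1}S(t/2)$.
\end{proof}

\section{A Sobolev inequality at good vertices}

We return to $\Z^d$, and put $\nu:=d/(d-2)$, with $\nu=\infty$ if $d=2$. Let $Q(x,\ell):=\{y:|y-x|_\infty\leq\ell\}$. Let $M\varphi(x)$ be the supremum over $\ell\geq0$ of the average of $\varphi$ on $Q(x,\ell)$, and put $\rho^*:=M\rho$. By the maximal ergodic theorem,
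\begin{equation}\label{maxerg}
\E[(\rho^*_0)^{q'}]<\infty\qquad\text{for }0<q'<q.
\end{equation}

The next lemma uses Hedberg's method \cite{He}. Ba and Mathieu \cite{BM} used a Sobolev inequality weighted by a maximal function to study diffusions in a periodic potential.

\begin{lem}\label{sob}
Let $f:\Z^d\to[0,1]$ be supported on $N<\infty$ vertices. For $a>0$, put $Z:=\{x:f(x)=1,\ \rho_x^*\leq a\}$.
\begin{enumerate}
\item[(a)] If $d\geq3$, then $|Z|\leq C(a\cE(f))^\nu$.
\item[(b)] If $d=2$, then $|Z|\leq C_mN(a\cE(f))^m$ for each $m>1$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $f\neq0$. Put $e(x):=\sum_{y\sim x}\pi_{xy}(f(y)-f(x))^2$. Then $\sum_xe(x)=2\cE(f)$, and $\sum_{y\sim x}|f(y)-f(x)|\leq(\rho_xe(x))^{1/2}$.

Fix $x\in Z$, and let $f_n$ be the average of $f$ on $Q(x,2^n)$. We telescope these averages, and apply the $\ell^1$ Poincar\'e inequality and Cauchy--Schwarz on each cube. This gives
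\begin{equation}\label{hed}
1-f_n\leq Ca^{1/2}\sum_{k=0}^n\min\left\{2^kMe(x)^{1/2},\;2^{k(1-d/2)}\cE(f)^{1/2}\right\}.
\end{equation}

If $d\geq3$, let $n\to\infty$ and split the sum where the two terms cross. After squaring, we find $1\leq Ca\,Me(x)^{1/\nu}\cE(f)^{1-1/\nu}$.

If $d=2$, take the least $n\geq0$ with $4^n\geq N$, so that $f_n\leq1/4$. Using $\min\{A,B\}\leq A^{1/m}B^{1-1/m}$ in \eqref{hed}, we find $1\leq C_ma\,(N\,Me(x))^{1/m}\cE(f)^{1-1/m}$.

In each case we have a lower bound for $Me$ on $Z$. The claim follows from the Hardy--Littlewood inequality $|\{Me\geq b\}|\leq C\cE(f)/b$.
\end{proof}

\begin{lem}\label{occ}
Let $d\geq3$. For all $x\in\Z^d$ and $\lambda,s,a>0$,
\begin{equation}\label{goodvol}
|\{y:g_\lambda(x,y)>s,\ \rho_y^*\leq a\}|\leq C(a/s)^\nu.
\end{equation}
If $\rho^*\leq a$ and $\theta\leq b$ on a finite set $A$, then $\sup R_\lambda\one_A\leq Cab|A|^{2/d}$.
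\end{lem}

\begin{proof}
Take $x_0=x$. By \eqref{trunc}, the function $(g^{(n)}\wedge s)/s$ has energy at most $1/s$. Applying Lemma \ref{sob}(a) and letting $n\to\infty$ proves \eqref{goodvol}. Consequently, the $k$th largest value of $g_\lambda(x,\cdot)$ on $A$ is at most $Cak^{-1/\nu}$. Since $1-1/\nu=2/d$, summing over $k\leq|A|$ gives the second claim.
\end{proof}

\section{The volume of the level sets}

Estimate \eqref{goodvol} counts only good vertices. In this section we use the walk to move an arbitrary integrable weight onto the good vertices. The procedure is the filling scheme of Chacon and Ornstein \cite{CO}, also known as the divisible sandpile. The proof that it stabilizes follows the argument given in \cite{LMPU} for transitive graphs. From now on $x_0=0$.

\begin{lem}\label{fill}
Let $V,W\geq0$ be stationary fields with $\E W_0<\E V_0<\infty$. Almost surely, for all $\lambda>0$ and $s\geq0$,
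\[
\sum_xW_x(g(x)-s)_+\leq\sum_xV_x(g(x)-s)_++K.
\]
\end{lem}

\begin{proof}
Define stationary fields by $\psi_0:=0$ and
\[
\mu_n:=W+\Delta\psi_n,\qquad\psi_{n+1}(x):=\psi_n(x)+\pi_x^{-1}(\mu_n(x)-V_x)_+.
\]
Then
\[
\mu_{n+1}(x)=\mu_n(x)\wedge V_x+\sum_{y\sim x}(\mu_n(y)-V_y)_+\frac{\pi_{xy}}{\pi_y}.
\]
Thus $\mu_n\geq0$, and $\mu_n\wedge V$ is nondecreasing in $n$. By stationarity, the last sum has expectation $\E(\mu_n(0)-V_0)_+$. Hence $\E\mu_n(0)=\E W_0$ for all $n$.

Let $\psi$ be the increasing limit of the $\psi_n$. Since
\[
\pi_x\psi_{n+1}(x)\geq W_x-V_x+\sum_{y\sim x}\pi_{xy}\psi_n(y),
\]
the function $\psi$ is either finite everywhere or infinite everywhere. By ergodicity, one of these alternatives holds almost surely. In the second case $\mu_n(0)>V_0$ for some $n$, so $\mu_n(0)\wedge V_0$ increases to $V_0$. This would give $\E V_0\leq\E W_0$. Therefore $\psi$ is finite. It follows that $(\mu_n-V)_+\to0$ pointwise, and so $W+\Delta\psi\leq V$.

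The function $\varphi:=(g^{(n)}-s)_+$ is finitely supported, and $\Delta\varphi\geq-\one_{\{0\}}$. Summation by parts gives
\[
\sum_x(W_x-V_x)\varphi(x)\leq-\sum_x\varphi(x)\Delta\psi(x)=-\sum_x\psi(x)\Delta\varphi(x)\leq\psi(0).
\]
Monotone convergence finishes the proof, with $K=\psi(0)$.
\end{proof}

\begin{lem}\label{vol}
Let $W\geq0$ be an integrable stationary field. The following hold almost surely.
\begin{enumerate}
\item[(a)] For $\lambda\leq1$, we have $\sum_xW_xg(x)\leq K/\lambda$.
\item[(b)] If $d\geq3$, then $W(\{g>s\})\leq Ks^{-\nu}$ for all $\lambda,s>0$.
\item[(c)] If $d=2$ and $m>1$, then $W(\{g>s\})\leq K\lambda^{-1}s^{-m}$ for $\lambda\leq1$ and $s\geq4$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), apply Lemma \ref{fill} with $s=0$ and $V=C\theta$, and use \eqref{g1}.

Next, fix $a$ such that $D:=\{\rho^*\leq a\}$ contains $0$ with positive probability. Lemma \ref{fill} with $V=C\one_D$ gives
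\begin{equation}\label{transfer}
s\,W(\{g>2s\})\leq C\int_s^\infty|D\cap\{g>v\}|\,dv+K.
\end{equation}
If the left side is nonzero, then $g(0)>2s$ by \eqref{g1}. We assume this below.

Let $d\geq3$. By \eqref{goodvol}, the integral is at most $Cs^{1-\nu}$. Applying \eqref{goodvol} with $\rho_0^*$ in place of $a$ shows that $s\leq K$. So the last term in \eqref{transfer} is also at most $Ks^{1-\nu}$, and (b) follows.

Let $d=2$ and $v\geq2$. The function $((g-1)_+\wedge(v-1))/(v-1)$ has energy at most $2/v$. By (a) with $W=1$, it is supported on at most $K/\lambda$ vertices. Lemma \ref{sob}(b) now gives $|D\cap\{g>v\}|\leq K\lambda^{-1}v^{-m}$. With $v=s$ and $\rho_0^*$ in place of $a$, the same lemma gives $1\leq K\lambda^{-1}s^{-m}$. So for $s\geq2$, both terms on the right of \eqref{transfer} are at most $K\lambda^{-1}s^{1-m}$, and (c) follows.
\end{proof}

It is convenient to rescale. For $t\geq1$ and $\lambda=1/t$, put
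\[
h_t:=t^{d/2-1}g,\qquad H_t:=-t\cL,\qquad\cE_t:=t^{1-d/2}\cE.
\]
Let $\|\cdot\|_{r,t}$ and $\langle\cdot,\cdot\rangle_t$ be the norms and inner product for the measure $t^{-d/2}\theta$. Then $\|h_t\|_{1,t}\leq1$. For every integrable stationary $W\geq0$ and every $m\in(1,\nu)$, Lemma \ref{vol} gives
\begin{equation}\label{tail}
t^{-d/2}\,W(\{h_t>s\})\leq Ks^{-m}\qquad\text{for }s\geq4,\ t\geq1.
\end{equation}
With $\Psi(\xi):=(1+\xi)e^{-\xi}$, formulas \eqref{recover} and \eqref{stein} yield
\begin{equation}\label{Psi}
t^{d/2}p_t(0,\cdot)=\Psi(H_t)h_t,\qquad\|\Psi(H_t)f\|_{r,t}\leq c_r\|f\|_{r,t}\quad(1<r<\infty).
\end{equation}
In this notation, \eqref{ub} says that $\|t^{d/2}p_t(0,\cdot)\|_{r,t}$ is bounded.

\section{Upper bounds for the heat kernel}

We prove Theorem \ref{UB} for finite $r$, and then deduce the case $r=\infty$.

\begin{proof}[Proof of Theorem \ref{UB} for $r<\infty$]
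The case $r=1$ is trivial. If $r$ is admissible, so are all slightly larger exponents. By interpolation with $L^1$, we may therefore assume that $r\neq\nu$.

If $1<r<\nu$, use \eqref{tail} with $W=\theta$ and $m\in(r,\nu)$. Together with $\|h_t\|_{1,t}\leq1$, this gives $\|h_t\|_{r,t}\leq K$, and the result follows from \eqref{Psi}.

Now let $r>\nu$. Then $d\geq3$, and \eqref{adm} forces $p>1$. Put $\kappa:=((d-2)r-d)/2>0$. By \eqref{adm}, we can choose $p'\in(1,p)$, $q'\in(0,q)$ and $\alpha>0$ with
\[
\frac1{p'}+\frac1{q'}-\frac2d\leq\alpha,\qquad\kappa\alpha<1-\frac1{p'}.
\]
We then choose $\beta>0$ with
\begin{equation}\label{beta}
\alpha\beta<1,\qquad\beta(1-1/p')>\kappa.
\end{equation}
By \eqref{maxerg}, the field $W:=1\vee\theta^{p'}\vee(\rho^*)^{q'}$ is integrable. Define $\ell_j$ by $\ell_j^{2-d}=2^j$. Lemma \ref{vol}(b) gives
\begin{equation}\label{shell}
W(A_j)\leq K\ell_j^d.
\end{equation}
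Given $v>0$, put $\sigma_j:=\ell_j^2/v$, which is a geometric sequence, and let
\[
U:=\bigcup_{j:\,\sigma_j\leq1}A_j\cap\{W\leq\sigma_j^{-\beta}\}.
\]

We first estimate $\tau(U)$. For $w\in\{1,2,4,\dots\}$, the set $A:=A_j\cap\{w\leq W<2w\}$ has at most $K\ell_j^d/w$ vertices, by \eqref{shell}. On this set, $\rho^*\leq(2w)^{1/q'}$ and $\theta\leq(2w)^{1/p'}$. Lemma \ref{occ} gives $\sup R_\lambda\one_A\leq K\ell_j^2w^\alpha$. Summing over $w\leq\sigma_j^{-\beta}$ and then over $j$, we obtain
\begin{equation}\label{tau}
\tau(U)\leq Kv\sum_{\sigma_j\leq1}\sigma_j^{1-\alpha\beta}\leq K_1v,
\end{equation}
where $K_1$ depends on neither $v$ nor $\lambda$.

Next we estimate $g$ outside $U$. On $A_j$ we have $g\leq2\ell_j^{2-d}$ and $\theta\leq W$. If $\sigma_j\leq1$, then on $A_j\setminus U$ we have the better bound $\theta\leq W^{1/p'}\leq\sigma_j^{\beta(1-1/p')}W$. Since $\ell_j^{d-(d-2)r}=(v\sigma_j)^{-\kappa}$, it follows from \eqref{shell} and \eqref{beta} that
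\begin{equation}\label{rest}
\|g\one_{U^c}\|_r^r\leq Kv^{-\kappa}\Bigg(\sum_{\sigma_j\leq1}\sigma_j^{\beta(1-1/p')-\kappa}+\sum_{\sigma_j>1}\sigma_j^{-\kappa}\Bigg)\leq Kv^{-\kappa}.
\end{equation}

Take $\gamma:=\kappa/r$ and $v:=\eta u/K_1$. Then \eqref{tau} and \eqref{rest} are the hypotheses of Lemma \ref{crit}, with $B$ independent of $t$. Since $1+\gamma=\frac d2(1-\frac1r)$, this proves \eqref{ub}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{UB} for $r=\infty$]
Under \eqref{old}, every finite $r$ is admissible. Choose $p'<p$ and $q'<q$ with $1/p'+1/q'<2/d$, and put $W:=1\vee\theta^{p'}\vee\rho^{q'}$. Then $W^{1+\varepsilon}$ is integrable for some $\varepsilon\in(0,1)$.

Since $p_t(0,\cdot)\leq\theta_0^{-1}$, we may assume that $t\geq2$. Put $v_u:=t^{d/2}p_{ut}(0,\cdot)$, so that $\partial_uv_u=-H_tv_u$ and $h_t=\int_0^\infty e^{-u}v_u\,du$. By the finite case and \eqref{stein},
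\begin{equation}\label{deriv}
\|H_tv_u\|_{r,t}\leq K\qquad\text{for }u\in[1,2],
\end{equation}
for each $r\in[2,\infty)$. Hence $b:=(\int_1^2|H_tv_u|^2du)^{1/2}$ also satisfies $\|b\|_{r,t}\leq K$.

Let $B:=\{v_1>1\}$. Then $t^{-d/2}\theta(B)\leq1$, so $B$ is finite. On $B$ we have $v_u\geq1-b\sqrt{u-1}$ for $u\in[1,2]$, and therefore $h_t\geq c/(1+b^2)$. By H\"older's inequality, Lemma \ref{vol}(a) and the lower bound on $\theta$,
\[
t^{-d/2}W(B)\leq\Big(t^{-d/2}\sum_xW_x^{1+\varepsilon}h_t(x)\Big)^{\frac1{1+\varepsilon}}\Big(t^{-d/2}\sum_{x\in B}h_t(x)^{-1/\varepsilon}\Big)^{\frac\varepsilon{1+\varepsilon}}\leq K.
\]

Put $a:=2q'/(q'+1)\in(1,2)$, $a^*:=da/(d-a)$ and $\sigma:=a^*(1-1/p')$. Our choice of $p'$ and $q'$ gives $\sigma>2$. Let $f$ be supported on $B$. The usual Sobolev inequality on $\Z^d$ and two applications of H\"older's inequality give
\[
\|f\|_{\ell^{a^*}}^2\leq C\|\nabla f\|_{\ell^a}^2\leq CW(B)^{1/q'}\cE(f),\qquad\|f\|_\sigma\leq W(B)^{1/(p'\sigma)}\|f\|_{\ell^{a^*}}.
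\]
After rescaling, these show that $\|f\|_{\sigma,t}^2\leq K\cE_t(f)$.

Take $f=(v_1-k)_+$ with $k\geq1$, and let $\phi(k):=t^{-d/2}\theta(\{v_1>k\})\leq1$. By \eqref{deriv},
\[
\|f\|_{\sigma,t}^2\leq K\langle H_tv_1,f\rangle_t\leq K\|f\|_{\sigma,t}\,\phi(k)^{1-1/\sigma-1/r}.
\]
Thus $\phi(k')\leq K(k'-k)^{-\sigma}\phi(k)^{\sigma-1-\sigma/r}$ for $k'>k\geq1$. Fix $r$ so large that the last exponent exceeds $1$. Stampacchia's iteration lemma \cite[Lemme 4.1]{St} then shows that $\phi$ vanishes at a level depending only on $K$, $\sigma$ and $r$. Hence $v_1\leq K$.
\end{proof}

\section{The local limit theorem}

In this section we assume that $\E\pi_0<\infty$, and fix $m\in(1,\nu)$. For a function $f$ on $\R^d$, put $f^t(x):=f(x/\sqrt t)$. All limits are taken as $t\to\infty$, unless stated otherwise. If $W$ is an integrable stationary field, the ergodic theorem shows that almost surely
\begin{equation}\label{erg}
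t^{-d/2}\sum_xW_xf^t(x)\to\E W_0\int f
\end{equation}
for all continuous, exponentially decaying $f$. The tails of the sum are controlled by $M|W|(0)<\infty$.

For $v\in L^2(\R^d)$, we say that $v_t\to v$ \emph{strongly} if
\[
\langle v_t,f^t\rangle_t\to\bar\theta\int vf\quad\text{for all }f\in C_c(\R^d),\qquad\text{and}\qquad\|v_t\|_{2,t}^2\to\bar\theta\int v^2.
\]
If $v$ is continuous and decays exponentially, this is equivalent to $\|v_t-v^t\|_{2,t}\to0$. Put $H:=-\frac12\nabla\cdot\Sigma\nabla$. We use the following homogenization theorem, in which the starting point is averaged over space. It requires only that $\theta_0$ and $\pi_0$ be integrable.

\medskip
\noindent{\bf Theorem B.} \cite[Theorem 4.1]{Fa} {\it Almost surely, for every $f\in C_c(\R^d)$, we have $(1+H_t)^{-1}f^t\to(1+H)^{-1}f$ strongly.}

\medskip
The aperiodicity assumption in \cite{Fa} is met by adding i.i.d.\ marks, as explained there. Since resolvents are contractions, we may replace $f^t$ in Theorem B by any strongly convergent family. Iterating this, and approximating $\Psi$ uniformly by polynomials in $(1+\xi)^{-1}$, we obtain
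\begin{equation}\label{calc}
v_t\to v\text{ strongly}\quad\Longrightarrow\quad\Psi(H_t)v_t\to\Psi(H)v\text{ strongly}.
\end{equation}

Let $h:=\int_0^\infty e^{-u}k_u\,du$, so that $\bar\theta\int h=1$. The first lemma passes from an averaged starting point to the origin. Its use of positivity and truncation is in the spirit of Murat \cite{Mu}.

\begin{lem}\label{weak}
Almost surely, $\langle h_t,f^t\rangle_t\to\bar\theta\int hf$ for all $f\in C_c^\infty(\R^d)$.
\end{lem}

\begin{proof}
Put $F:=(1+H)^{-1}f$, $F_t:=(1+H_t)^{-1}f^t$ and $w_t:=F_t-F^t$. The claim is that $w_t(0)\to0$. Both $F$ and $\nabla F$ decay exponentially, so $w_t$ is a bounded element of $\cF$. By Theorem B, $\|w_t\|_{2,t}\to0$.

Write $\cQ_t:=\cE_t+\langle\cdot,\cdot\rangle_t$. For $v\in\cF$,
\begin{equation}\label{Q}
\cQ_t(h_t,v)=v(0),\qquad\cQ_t(F_t,v)=\langle f^t,v\rangle_t.
\end{equation}
Fix $s\geq4$ and $\delta>0$, and put $\varphi:=(h_t-s)_+$. Then
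\begin{equation}\label{split}
w_t(0)=\cQ_t(\varphi,w_t)+\cQ_t(h_t\wedge s,w_t).
\end{equation}

\emph{The first term.} By \eqref{Q}, it equals $\langle\varphi,f^t-F^t\rangle_t-\cE_t(\varphi,F^t)$. By \eqref{tail}, the inner product is at most $C\|\varphi\|_{1,t}\leq Ks^{1-m}$ in absolute value.

Write $\varphi=\sum_{j\geq0}\varphi_j$, where $\varphi_j:=(h_t-2^js)_+\wedge2^js$. By \eqref{trunc}, $\cE_t(\varphi_j)\leq2^js$. Every edge on which $\varphi_j$ varies meets $\{h_t>2^js\}$, and $F^t$ varies by at most $C/\sqrt t$ on each edge. Cauchy--Schwarz and \eqref{tail} with $W_x=\pi_x$ give $|\cE_t(\varphi_j,F^t)|\leq K(2^js)^{(1-m)/2}$. Hence
\begin{equation}\label{first}
|\cQ_t(\varphi,w_t)|\leq Ks^{(1-m)/2}.
\end{equation}

\emph{The second term.} Put $s':=st^{1-d/2}$ and
\[
\zeta:=(\lambda\theta-\Delta)(g\wedge s')=\one_{\{0\}}-(\lambda\theta-\Delta)(g-s')_+.
\]
The minimum of two supersolutions is a supersolution, so $\zeta\geq0$. The function $(g-s')_+$ is bounded, and its support has finite $\pi$-measure by \eqref{tail}. We may therefore sum by parts against any bounded function. This shows that $\sum_x\zeta(x)\leq1$, and that $\cQ_t(h_t\wedge s,v)=\sum_x\zeta(x)v(x)$ for bounded $v\in\cF$.

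Let $z_t:=(w_t-\delta)_+$. Since $w_t\leq\delta+z_t$ and $\cQ_t(h_t\wedge s,h_t\wedge s)\leq\cQ_t(h_t,h_t\wedge s)\leq s$, we get
\begin{equation}\label{second}
\cQ_t(h_t\wedge s,w_t)\leq\delta+\cQ_t(h_t\wedge s,z_t)\leq\delta+s^{1/2}\cQ_t(z_t,z_t)^{1/2}.
\end{equation}

We claim that $\cQ_t(z_t,z_t)\to0$. Certainly $\|z_t\|_{2,t}\to0$. Moreover,
\[
\cE_t(z_t)\leq\cE_t(w_t,z_t)=\langle f^t-F_t,z_t\rangle_t-\cE_t(F^t,z_t)\leq o(1)+\big(\varepsilon_t\,\cE_t(z_t)\big)^{1/2},
\]
where
\[
\varepsilon_t:=Ct^{-d/2}\sum_{x:\,w_t(x)>\delta}\pi_xe^{-c|x|/\sqrt t}.
\]
We have $t^{-d/2}\theta(\{w_t>\delta\})\to0$. Splitting the sum according to whether $\pi_x\leq n\theta_x$, and using \eqref{erg}, we find $\limsup\varepsilon_t\leq C\,\E[\pi_0;\pi_0>n\theta_0]$ for every integer $n$. So $\varepsilon_t\to0$, and the claim follows.

By \eqref{split}, \eqref{first} and \eqref{second}, $\limsup w_t(0)\leq Ks^{(1-m)/2}+\delta$. Let $s\to\infty$ and $\delta\to0$, and then repeat the argument with $-f$.
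\end{proof}

\begin{lem}\label{strong}
Almost surely, $h_t\wedge s\to h\wedge s$ strongly for every $s>0$.
\end{lem}

\begin{proof}
For $y\in\R^d$, put $\tilde h_t(y):=h_t(\lfloor y\sqrt t\rfloor)$ and $\tilde\theta_t(y):=\theta_{\lfloor y\sqrt t\rfloor}$. Consider any sequence $t\to\infty$. Applying \eqref{erg} to $\theta$ and to $\theta\one_{\{\theta>n\}}$ shows that $\tilde\theta_t$ is locally uniformly integrable, and converges to $\bar\theta$ weakly in $L^1_{\rm loc}$. By Egorov's theorem,
\begin{equation}\label{egorov}
\int\Phi_t\,\tilde\theta_t\to\bar\theta\int\Phi
\end{equation}
whenever the $\Phi_t$ are uniformly bounded, are supported in a common compact set, and converge a.e.\ to $\Phi$.

By Cauchy--Schwarz, the total variation of $\tilde h_t\wedge s$ on $(-R,R)^d$, for $R\geq1$, is at most
\[
C\,\cE_t(h_t\wedge s)^{1/2}\left(t^{-d/2}\rho\big(Q(0,2R\sqrt t)\big)\right)^{1/2}\leq Ks^{1/2}R^{d/2}.
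\]
By compactness in $BV$ and a diagonal argument, there is a subsequence along which $\tilde h_t$ converges a.e.\ to some $\tilde h:\R^d\to[0,\infty]$. Let $f\in C_c^\infty(\R^d)$ be nonnegative. Lemma \ref{weak}, \eqref{egorov} and the bound $\|(h_t-s)_+\|_{1,t}\leq Ks^{1-m}$ give
\[
\int(\tilde h\wedge s)f=\int hf+O(s^{1-m})\qquad\text{as }s\to\infty.
\]
Hence $\tilde h=h$ a.e.

By \eqref{egorov}, it only remains to show that $(\tilde h_t\wedge s)^2\tilde\theta_t$ has little mass far from the origin. The same formula gives $\liminf\int_{|y|\leq R}\tilde h_t\tilde\theta_t\geq\bar\theta\int_{|y|\leq R}h$. Since $\int\tilde h_t\tilde\theta_t\leq1=\bar\theta\int h$,
\[
\limsup\int_{|y|>R}(\tilde h_t\wedge s)^2\,\tilde\theta_t\leq s\bar\theta\int_{|y|>R}h,
\]
which tends to $0$ as $R\to\infty$. The original sequence was arbitrary, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LLT}]
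The operator $\Psi(H)$ is convolution with a polynomial times a Gaussian, and taking Fourier transforms shows that $\Psi(H)h=k_1$. Hence $J_s:=\Psi(H)(h\wedge s)$ is continuous, decays exponentially, and converges uniformly to $k_1$ as $s\to\infty$. Put $D_t:=t^{d/2}(p_t(0,\cdot)-k_t)$. By \eqref{Psi},
\[
D_t=\Psi(H_t)(h_t-s)_++\big[\Psi(H_t)(h_t\wedge s)-J_s^t\big]+(J_s-k_1)^t.
\]

Fix $r_0\in(1,m)$. By \eqref{tail} and \eqref{Psi}, the first term has $\|\cdot\|_{r_0,t}$ norm at most $Ks^{1-m/r_0}$. By Lemma \ref{strong} and \eqref{calc}, the second tends to $0$ in $\|\cdot\|_{2,t}$. For fixed $R$, the measure $t^{-d/2}\theta(Q(0,R\sqrt t))$ is bounded. Letting $t\to\infty$ and then $s\to\infty$, we conclude that
\[
\|D_t\one_{Q(0,R\sqrt t)}\|_{1,t}\to0\qquad\text{for every }R.
\]
Now $\|p_t(0,\cdot)\|_1\leq1$ and $\|k_t\|_1\to1$. By \eqref{erg}, the limiting mass of $k_t$ outside $Q(0,R\sqrt t)$ is small when $R$ is large. It follows that $\|D_t\|_{1,t}\to0$.

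If $r$ is admissible, choose an admissible $r'>r$. By Theorem \ref{UB} and \eqref{erg}, $\|D_t\|_{r',t}$ is bounded. Interpolation gives $\|D_t\|_{r,t}\to0$, which is \eqref{llt}.

Finally, assume \eqref{two}. Consider the stationary fields
\begin{gather*}
t^{d/4}\|p_t(x,\cdot)-k_t(\cdot-x)\|_2,\qquad\big|t^{d/4}\|k_t(\cdot-x)\|_2-k_2(0)^{1/2}\big|,\\
\sup_y\;t^{d/2}\big|\langle k_t(\cdot-x),k_t(\cdot-y)\rangle-k_{2t}(y-x)\big|.
\end{gather*}
Each tends to $0$ almost surely. For the first, this is \eqref{llt} with $r=2$. For the other two, it follows from \eqref{erg}, because $\bar\theta k_1*k_1=k_2$ and the translates of $k_1$ are uniformly bounded and uniformly Lipschitz. Given $\delta\in(0,1)$, let $N_x$ be the least positive integer such that all three are at most $\delta$ for $t\geq N_x/2$. Since $p_{2t}(x,y)=\langle p_t(x,\cdot),p_t(y,\cdot)\rangle$, Cauchy--Schwarz gives \eqref{pointwise} with $\varepsilon=C\delta$.
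\end{proof}

\section{Environments with traps}

In this section we prove Theorem \ref{sharp}. The traps are of the kind used in \cite{BBHK,Bo,ADS1}. As in \cite{BBT}, we arrange them periodically on a rapidly increasing sequence of scales.

\begin{proof}[Proof of Theorem \ref{sharp}]
The hypotheses imply that $d\geq3$ and $1/p+1/q>2/d$. We will choose large primes $\ell_1<\ell_2<\cdots$ inductively. Put $w_k:=2^{-k}\ell_k^d\geq1$, and let $\Lambda_k$ be independent, uniformly chosen cosets of $\ell_k\Z^d$.

Start with $\pi^{(0)}\equiv1$. To obtain $\pi^{(k)}$ from $\pi^{(k-1)}$, do the following for each $z\in\Lambda_k$: give the edge $\{z,z+e_1\}$ conductance $w_k^{1/p}$, and give all edges adjacent to it conductance $w_k^{-1/q}$. A given edge is changed at stage $k$ with probability at most $C\ell_k^{-d}$, so $\pi:=\lim\pi^{(k)}$ exists almost surely. Since $\sum_kw_k\ell_k^{-d}<\infty$, we have $\pi_0\in L^p$ and $\rho_0\in L^q$. The environment is a factor of the translation action on $\prod_k(\Z/\ell_k\Z)^d$, which is ergodic by the Chinese remainder theorem.

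Let $E_k$ be the event that some $z\in\Lambda_k$ satisfies $\ell_k/20\leq|z|_\infty\leq\ell_k/10$. These events are independent, with probabilities bounded below, so infinitely many of them occur. If the $\ell_k$ grow fast enough, the Borel--Cantelli lemma also shows that, for all large $k$, no stage after the $k$th changes an edge meeting $Q(0,\ell_k)$. Fix a $k$ for which both properties hold, and write
\[
\ell=\ell_k,\qquad w=w_k,\qquad S=\{z,z+e_1\},\qquad t=w^{1/p+1/q}.
\]
Since $1/p+1/q>2/d$, we may arrange that $t\geq\ell^2+1$. Below, $c_k>0$ may depend on $k$ and on $\ell_1,\dots,\ell_{k-1}$, but not on $\ell_k$.

Until it reaches a neighbour of $S$ or leaves $Q(0,\ell/2)$, the walk from $0$ coincides with the walk in the uniformly elliptic environment $\pi^{(k-1)}$. We apply Delmotte's estimates \cite{De} to the latter. Its heat kernel from $0$ to $z$, killed outside $Q(0,\ell/2)$, is at least $c_k\ell^{-d}$ at times in $[\ell^2/2,\ell^2]$. Its Green function at $(z,z)$ is at most $1/c_k$. Therefore $X$ reaches a neighbour of $S$ by time $\ell^2$ with probability at least $c_k\ell^{2-d}$.

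From there, $X$ jumps into $S$ within unit time with probability at least $c_kw^{-1/q}$. For the CSRW, and for the VSRW when $p=\infty$, we have $w^{1/p}\leq\theta\leq2dw^{1/p}$ on $S$. The walk thus leaves $S$ at rate at most $2d/t$, and
\[
\mathbb{P}^0(X_t\in S)\geq c_k\ell^{2-d}w^{-1/q}.
\]
H\"older's inequality gives $\|p_t(0,\cdot)\|_r\geq\mathbb{P}^0(X_t\in S)\,\theta(S)^{1/r-1}$. Substituting $\ell=(2^kw)^{1/d}$, we obtain
\[
t^{\frac d2(1-\frac1r)}\|p_t(0,\cdot)\|_r\geq c_kw^\chi,
\]
where
\[
\chi:=\frac1{2r}\left[\big((d-2)r-d\big)\left(\frac1p+\frac1q-\frac2d\right)-2\left(1-\frac1p\right)\right]>0.
\]
Choosing each $\ell_k$ so large that $c_kw_k^\chi\geq k$ completes the proof.
\end{proof}

\end{document}
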